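\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Zero-one laws for one-dimensional random walks in dynamic random environments with long jumps or degenerate rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orenshtein and dos Santos showed that a nearest-neighbour random walk on $\Z$ in a stationary, spatially ergodic dynamic environment is almost surely transient to the right, almost surely transient to the left or almost surely oscillating, provided its trajectories satisfy an ellipticity assumption. We remove this assumption: the trichotomy fails only when some finite set of sites can never be left. We also extend the result to longer jumps, to jointly ergodic environments and to all shift-invariant events. Two thresholds appear. For bounded jumps and bounded rates $\omega$, the condition $\E\exp\exp(\omega^{-\alpha})<\infty$ is sufficient if and only if $\alpha\ge1$. For ellipticity constant $\kappa$ and jump tails $\rho^{|z|}$, the critical value of $\rho$ is $\kappa^{1/3+o(1)}$ as $\kappa\to0$.

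\vspace{0.4cm}
\noindent{\it MSC} 2020. Primary 60F20, 60K37; Secondary 60J27, 82C41.
\end{abstract}

\section{Introduction}\label{s:intro}

A random walk in a dynamic random environment jumps with rates that vary randomly in both space and time. Limit theorems for such walks usually need the environment to mix at a quantitative rate; see \cite{BHT} for nearest-neighbour walks on $\Z$ and \cite{All} for bounded jumps. Under ergodicity alone, even the law of large numbers can fail \cite[Section~9]{BHT}.

A qualitative statement does survive. Orenshtein and dos Santos \cite{OS} proved the trichotomy between the two directions of transience and recurrence for nearest-neighbour walks on $\Z$. They assume that the environment is stationary in space and time and ergodic in space, and that the lower and upper limits of the walk are almost surely infinite. They verify the last condition for uniformly elliptic rates and for a class of environments made of independent Markov chains. They ask how much the hypotheses can be relaxed, and leave longer jumps open, since their proof depends on trajectories being unable to pass each other.

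Here we address both questions. For nearest-neighbour walks we find a necessary and sufficient condition on the rates. For longer jumps we prove the trichotomy under each of three hypotheses, and we show by counterexamples that the exponents in the two quantitative ones are optimal. In each case we obtain a zero-one law for all shift-invariant events.

Besides \cite{OS}, the closest results that we know of are the following. Janjigian and Rassoul-Agha \cite[Appendix]{JR} proved coalescence of coupled nearest-neighbour walks in stationary elliptic space-time environments in discrete time; see also Chaika and Krishnan \cite{CK}. Theorem~\ref{t:tail} below is a counterpart for trajectories that may cross. For static environments, bounded jumps on $\Z$ are treated in \cite{Key,BG}. The directional zero-one law for static i.i.d.\ environments is proved in \cite{ZM} for $\Z^2$, in \cite{Slo} for $\Z^2$ with bounded jumps, and in the preprint \cite{OAI} for higher dimensions. From Zerner and Merkl \cite{ZM} we take the idea of following the quenched probability of an event along two walks with different fates, which must then avoid each other.

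Section~\ref{s:results} contains the model and the main results. Examples and the statement of the counterexamples follow in Section~\ref{s:examples}. Section~\ref{s:construction} constructs the walks and collects basic facts. The main results are proved in Section~\ref{s:proof}, and the counterexamples are built in Section~\ref{s:counter}.

\section{Model, assumptions and results}\label{s:results}

The environment is a jointly measurable family $\omega=(\omega_t(x,y))$ of non-negative random variables with law $\P$, indexed by $t\ge0$ and distinct $x,y\in\Z$. Throughout, the total rates
\[
\lambda_t(x):=\sum_y\omega_t(x,y)
\]
are assumed to be a.s.\ locally integrable in $t$. Given $\omega$, the walk $X$ jumps from $x$ to $y$ at time $t$ with rate $\omega_t(x,y)$. We write $P^\omega_{s,x}$ for its law when started from $x$ at time $s$, and set
\[
p_{s,t}(x,y):=P^\omega_{s,x}(X_t=y),\qquad P^\omega_x:=P^\omega_{0,x},\qquad p_t:=p_{0,t}.
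\]
The annealed law is $\P_0:=\E[P_0^\omega(\cdot)]$. Translations act by $(\theta^z_s\omega)_t(x,y):=\omega_{s+t}(x+z,y+z)$. Our basic assumption is:

\medskip\noindent\textbf{(SE):} The law of $\omega$ is preserved by $\theta^z_s$ for all $z\in\Z$ and $s\ge0$. Every event that is a.s.\ invariant under each of these maps has probability $0$ or $1$.

\medskip
We combine it with any one of the next three conditions, which stand for quasi-monotonicity, exponential tails and finite range. The constants are deterministic, and the bounds on the rates hold a.s.\ for all times and sites.

\medskip\noindent\textbf{(QM):} For some $C_0\ge1$,
\[
\omega_t(x,u)\le C_0\,\omega_t(y,u)\quad\text{whenever $y$ lies strictly between $x$ and $u$.}
\]

\noindent\textbf{(ET):} For some $\kappa\in(0,\frac12]$, $\rho>0$ and $C_0<\infty$,
\begin{equation}\label{e:ET}
\sum_y|y-x|\,\omega_t(x,y)\le1,\qquad \omega_t(x,x\pm1)\ge\kappa,\qquad \omega_t(x,y)\le C_0\,\rho^{|y-x|},
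\end{equation}
and $\rho^3\le\kappa/(1000\log(1/\kappa))$.

\medskip\noindent\textbf{(FR):} For some $R\in\N$ and $\vartheta>0$, we have $\lambda_t(x)\le1$, $\omega_t(x,y)=0$ if $|y-x|>R$, and
\begin{equation}\label{e:FR}
\E\exp\exp\big(\vartheta/\omega_0(0,z)\big)<\infty\qquad\text{for }1\le|z|\le R.
\end{equation}

The upper bounds equal to $1$ only fix the unit of time. Condition (QM) holds for every nearest-neighbour walk, because its left-hand side is then zero.

Write $x\to y$ if $\int_0^\infty\omega_t(x,y)\,dt>0$. A \emph{trap} is a finite non-empty set $F\subset\Z$ such that $x\in F$ and $x\to y$ imply $y\in F$. Traps are impossible under (ET) or (FR). A measurable set $A$ of paths is \emph{shift-invariant} if, for all $s\ge0$ and $z\in\Z$, the path $(X_t)_{t\ge0}$ lies in $A$ exactly when $(X_{s+t}+z)_{t\ge0}$ does.

\begin{theorem}\label{t:main}
Assume (SE) and one of (QM), (ET), (FR). Then the walk a.s.\ does not explode, and traps exist with probability $0$ or $1$. If they exist, the walk is a.s.\ bounded. If they do not, then $\P_0(A)\in\{0,1\}$ for every shift-invariant $A$, and one of the following events has $\P_0$-probability one:
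\begin{enumerate}
\item $X_t\to+\infty$;
\item $X_t\to-\infty$;
\item $\liminf_{t\to\infty}X_t=-\infty$ and $\limsup_{t\to\infty}X_t=+\infty$.
\end{enumerate}
\end{theorem}

In the absence of traps it follows, for instance, that $\liminf X_t/t$ and $\limsup X_t/t$ are deterministic, and that case~3 holds whenever $X$ and $-X$ have the same annealed law.

For nearest-neighbour walks, a trap exists precisely when there are $x\le y$ with $x\not\to x-1$ and $y\not\to y+1$. By (SE), the sites of each of these two kinds are either a.s.\ absent or a.s.\ unbounded in both directions. This gives a complete criterion.

\begin{corollary}\label{c:nn}
A nearest-neighbour model satisfying (SE) obeys the trichotomy of Theorem~\ref{t:main} if and only if, for at least one $z\in\{-1,1\}$,
\[
\P\Big(\int_0^\infty\omega_t(0,z)\,dt>0\Big)=1.
\]
\end{corollary}

Under the first two conditions, the zero-one law comes from a stronger quenched statement. Let $\mathcal T:=\bigcap_s\sigma(X_t:t\ge s)$ be the tail $\sigma$-field.

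\begin{theorem}\label{t:tail}
Assume (SE), one of (QM), (ET), and that a.s.\ there are no traps. For a.e.\ $\omega$ and all $A\in\mathcal T$, the probability $P^\omega_{s,x}(A)$ is $0$ or $1$ and does not depend on $(s,x)$. Moreover, $\sum_u|p_t(x,u)-p_t(y,u)|\to0$ as $t\to\infty$ for all $x,y\in\Z$.
\end{theorem}

\section{Examples and discussion}\label{s:examples}

Corollary~\ref{c:nn} shows that the assumption (EL) of \cite{OS}, which says that the lower and upper limits of the walk are infinite, holds as soon as the rates in one direction are positive. In particular, the independence and Markov assumptions in the examples of \cite[Section~3]{OS} can be dropped. The settings differ in one technical point: \cite{OS} asks for right-continuous rates, where we ask for local integrability. The latter holds if the rates are c\`adl\`ag or have finite mean. We do not consider rates with non-integrable singularities in time.

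\begin{example}
Let $J\ge0$ be summable on $\Z\setminus\{0\}$ and non-increasing in $|z|$ on each half-line. Suppose that
\[
c\,\xi_t(y)J(y-x)\le\omega_t(x,y)\le\xi_t(y)J(y-x)
\]
for a constant $c>0$ and a field $\xi\ge0$. Then (QM) holds. The choice $\xi\equiv1$ covers uniformly elliptic walks of finite range, as well as heavy-tailed walks whose jumps have no moments at all. If $\xi$ is an exclusion process, we obtain a non-elliptic walk that jumps only onto particles.
\end{example}

Condition (ET) requires no regularity of the long jumps. After a linear change of time, it holds whenever the nearest-neighbour rates are bounded below and $\omega_t(x,y)\le J(y-x)$ for some $J$ decaying faster than every exponential.

In view of Corollary~\ref{c:nn}, one might expect positive rates to be enough for longer jumps too. This is false, even with exponential moments of all orders for the inverse rates, or with uniform ellipticity and exponential tails.

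\begin{theorem}\label{t:counter}
In each of the following classes there is a stationary environment, ergodic in space and in time separately, for which a.s.
\[
P^\omega_0(X_t\to+\infty)>0\quad\text{and}\quad P^\omega_0(X_t\to-\infty)>0.
\]
\begin{enumerate}
\item[(a)] For any $\alpha\in(0,1)$: environments with jumps of size at most $2$, with $\lambda_t(x)\le1$, and with $\E\exp\exp(\omega_0(0,z)^{-\alpha})<\infty$ for $z=\pm1,\pm2$.
\item[(b)] For any $\kappa>0$ and $\rho<1$ with $\rho^3>2\kappa$: environments satisfying \eqref{e:ET}.
\end{enumerate}
\end{theorem}

Thus the power of the inverse rate in \eqref{e:FR} cannot be lowered, and the bound on $\rho^3$ in (ET) is optimal up to a factor of order $\log(1/\kappa)$. We do not determine the exact logarithmic correction, nor whether Theorem~\ref{t:tail} holds under (FR). On $\Z^d$ with $d\ge2$, the directional zero-one law already fails for static, ergodic, uniformly elliptic environments \cite{BZZ,Heil}.

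\section{Graphical construction}\label{s:construction}

We use the construction of \cite{OS}, with longer arrows. Given $\omega$, place arrows from $x$ to $y$ at the times of a Poisson process of intensity $\omega_t(x,y)\,dt$, independently for different pairs $(x,y)$. Let $X^x$ start from $x$ at time $0$ and follow every arrow leaving its current position. It has law $P^\omega_x$. Paths that meet stay together, but paths may now also jump over each other. We write $P^\omega$ for the law of the arrows, and also use $\P$ for their joint law with $\omega$. The letters $c,C$ denote positive constants whose values may change.

Two consequences of stationarity will be used repeatedly. By Poincar\'e recurrence,
\begin{equation}\label{e:rec}
\text{a stationary random subset of $\Z$ is a.s.\ empty or unbounded on both sides.}
\end{equation}
Also, if $f(x,y)\ge0$ is a translation-covariant function of $\omega$, then
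\begin{equation}\label{e:mtp}
\E\sum_yf(0,y)=\E\sum_xf(x,0).
\end{equation}

\begin{lemma}\label{l:basic}
Under the assumptions of Theorem~\ref{t:main}, there is a.s.\ no explosion, and traps exist with probability $0$ or $1$. If they exist, the walk is a.s.\ bounded. If not, then a.s.
\begin{equation}\label{e:conf}
\text{for each finite $V\subset\Z$ there are $n\in\N$, $u\in\Z$ with $p_n(v,u)>0$ for all $v\in V$.}
\end{equation}
\end{lemma}

\begin{proof}
By Poincar\'e recurrence in time, a.s.\ $x\to y$ implies $\int_s^\infty\omega_t(x,y)\,dt>0$ for all $s$. By local integrability, the walk can wait at a site for any finite time with positive probability. Hence, if $x$ \emph{leads to} $u$, meaning that there is a chain $x\to\dots\to u$, then $p_n(x,u)>0$ for all large $n$. Under (ET) or (FR) the total rates are bounded and $x\to x+1$ for all $x$, so the lemma follows.

Assume (QM). Wherever the walk is in $(-\infty,y]$, it jumps into $(y,\infty)$ at rate at most $C_0\lambda_t(y)$. Fix $T$. By \eqref{e:rec}, a.s.\ there is an $M$ for which the set $\{y:\int_0^T\lambda_t(y)\,dt\le M\}$ is unbounded above. Whatever the past, the walk has probability at least $e^{-C_0M}$ of not passing the next point of this set before time $T$ or explosion. It therefore stays bounded above, and likewise below, until then. Only finitely many arrows leave a finite set before time $T$, so there is no explosion.

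A trap for $\omega$ is a trap for $\theta^0_s\omega$. By stationarity, the existence of a trap is thus an a.s.\ invariant event, and it is trivial by (SE). If traps exist, then by \eqref{e:rec} there is a trap $F\subset(0,\infty)$. A jump from $x\le\max F$ to $u>\max F$ would imply $\max F\to u$ by (QM). So the walk is bounded above, and similarly below.

If there are no traps, each site leads to infinitely many others. By (QM), if $x<y<u$ and $x$ leads to $u$, then so does $y$. Hence the set of sites that lead arbitrarily far to the right contains $y$ whenever it contains some $x<y$. By \eqref{e:rec} applied to its complement, this set is $\Z$ or empty. In the first case, take $u>\max V$ to which $\min V$ leads; then all of $V$ leads to $u$. In the second case, every site leads arbitrarily far to the left and we argue symmetrically.
\end{proof}

For $A\in\mathcal T$ put $h(s,x):=P^\omega_{s,x}(A)$. This function is continuous in $s$, since $|h(t,x)-h(s,x)|\le\int_s^t\lambda_r(x)\,dr$. The process $h(s,X_s)$ is a martingale, which converges to $\one_A$ by L\'evy's zero-one law. Define
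\begin{equation}\label{e:stop}
\sigma(X):=\inf\{s:h(s,X_s)\le\tfrac34\},\qquad\tau(X):=\inf\{s:h(s,X_s)\ge\tfrac14\}.
\end{equation}
Optional stopping gives
\begin{equation}\label{e:doob}
P^\omega_x(\sigma<\infty)\le4(1-h(0,x)),\qquad P^\omega_x(\tau<\infty)\le4h(0,x).
\end{equation}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:tail}}\label{s:proof}

Define the \emph{overlap} of two sites by
\begin{equation}\label{e:q}
q(x,y):=\lim_{n\to\infty}\sum_up_n(x,u)\wedge p_n(y,u)=\min_{A\in\mathcal T}\big[P^\omega_x(A^c)+P^\omega_y(A)\big].
\end{equation}
To see the equality, note that one minus the sum is the total variation distance between $P_x^\omega$ and $P_y^\omega$ on $\sigma(X_t:t\ge n)$. By reverse martingale convergence, it decreases to their distance on $\mathcal T$.

We need three lemmas, whose proofs occupy Sections~\ref{ss:sep}--\ref{ss:FR}. The first says that a positive density of walks cannot keep to separate regions forever.

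\begin{lemma}\label{l:sep}
Assume (SE), non-explosion and \eqref{e:conf}. Let $S\subset\Z$ and $I_n(x)\subset\Z$, for $x\in S$ and $n\in\N$, be translation-covariant functions of $\omega$ with $p_n(x,I_n(x))\ge\frac12$. Suppose that there is a constant $L$ such that, for every $n$, each site belongs to at most $L$ of the sets $I_n(x)$, $x\in S$. Then $S$ is a.s.\ empty.
\end{lemma}

The second replaces the monotonicity used in \cite{OS}: walks with small overlap rarely change order.

\begin{lemma}\label{l:order}
Assume (SE) and one of (QM), (ET). There is a constant $C_1\ge1$ such that, a.s.\ and for all $x<y$, independent walks $X,Y$ started from $x,y$ satisfy
\[
P^\omega_x\otimes P^\omega_y\,(X_t\ge Y_t\text{ for some }t)\le C_1\,q(x,y).
\]
\end{lemma}

The third treats finite range, where the cost of changing order need not be bounded below.

\begin{lemma}\label{l:FR}
Under (SE) and (FR), $\P_0(A)\in\{0,1\}$ for every shift-invariant $A$.
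\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Let $I_n(x)$ be the interval of those $u$ for which $p_n(x,(-\infty,u])\ge\frac14$ and $p_n(x,[u,\infty))\ge\frac14$. The mass on either side of it is less than $\frac14$. Write $x\prec y$ if $\max I_n(x)<\min I_n(y)$ for all $n$. This relation is transitive. If it fails, then independent walks from $x,y$ satisfy $X_n\ge Y_n$ with probability at least $\frac1{16}$ for some $n$. With $c_1:=1/(16C_1)$, Lemma~\ref{l:order} and \eqref{e:q} therefore give
\begin{equation}\label{e:prec}
x<y,\ q(x,y)<c_1\ \Longrightarrow\ x\prec y\ \Longrightarrow\ q(x,y)\le\tfrac12.
\end{equation}
Call a set of $k$ sites a \emph{$(k,\varepsilon)$-family} if its pairwise overlaps are less than $\varepsilon$.

\smallskip\emph{Step 1: there are no large families.} Fix $k>2/c_1$ and $\varepsilon:=k^{-2}<c_1$. Let $x_1<\dots<x_k$ be a $(k,\varepsilon)$-family, and let $z<x_1$. Non-negative numbers satisfy $\sum_if\wedge g_i\le f+\sum_{i<j}g_i\wedge g_j$, so $\sum_iq(z,x_i)\le2$. Thus $q(z,x_i)<c_1$ for some $i$, and $z\prec x_k$ by \eqref{e:prec} and transitivity.

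Now let $S$ be the set of maxima of $(k,\varepsilon)$-families of diameter less than $L$. We have just shown that $I_n(z)$ and $I_n(x)$ are disjoint if $z,x\in S$ and $|z-x|\ge L$. By Lemma~\ref{l:sep}, $S$ is empty. As $L$ is arbitrary, a.s.\ no $(k,\varepsilon)$-family exists. By stationarity the same is true at every integer time $n$, that is, in the environment $\theta^0_n\omega$.

\smallskip\emph{Step 2: there is only one tail behaviour.} Fix a typical $\omega$. Call $A\in\mathcal T$ null if $P^\omega_{n,x}(A)=0$ for all $n,x$. Suppose that $A_1,\dots,A_j$ are disjoint and non-null, and let $\eta\in(0,1)$. By L\'evy's law, for all large $n$ there are sites $x_i$ with $P^\omega_{n,x_i}(A_i)>1-\eta/2$. They form a $(j,\eta)$-family at time $n$, so $j<k$ by Step~1. Hence, modulo null events, $\mathcal T$ is generated by a finite number $j$ of atoms.

Suppose that $j\ge2$. Take a rational $\eta\in(0,c_1/(2j))$ and a time $n$ at which a $(j,\eta)$-family exists, and work in $\theta_n^0\omega$. By \eqref{e:rec}, there is a second such family entirely to the right of the first. In any $(j,\eta)$-family, each site gives mass at least $1/j>\eta$ to some atom, and the other sites give that atom mass less than $\eta$. This matches the sites bijectively with the atoms, and each site gives its own atom mass more than $1-j\eta$.

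Take $x<y$ in the first family, and let $z$ be the site of the second family matched with the same atom as $x$. Then $q(x,y)$ and $q(y,z)$ are less than $2j\eta<c_1$, so $x\prec y\prec z$. But $q(x,z)>1-j\eta>\frac12$, contradicting \eqref{e:prec}.

Hence $j=1$. This proves the first assertion for integer $s$, and then for all $s$ by the Markov property. The second assertion follows from \eqref{e:q}, since the distance is non-increasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:basic} we may assume that there are no traps. A shift-invariant $A$ belongs to $\mathcal T$ and satisfies $P^\omega_{s,x}(A)=P_0^{\theta^x_s\omega}(A)$. So $\P_0(A)\in\{0,1\}$, either by Theorem~\ref{t:tail} and (SE), or by Lemma~\ref{l:FR}.

The three listed events are shift-invariant, so it remains to exclude finite lower and upper limits. Let $\underline X:=\liminf X_t$ and suppose that $\P_0(\underline X\in\Z)>0$. By L\'evy's law and stationarity, there is a $j\in\Z$ such that
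\[
S:=\{x:P^\omega_x(\underline X=x+j)>\tfrac34\}
\]
is non-empty with positive probability. For each $n$, the sets
\[
I_n(x):=\{u:P^\omega_{n,u}(\underline X=x+j)>\tfrac12\}
\]
are pairwise disjoint, and $p_n(x,I_n(x))>\frac12$ for $x\in S$ by the Markov property. This contradicts Lemma~\ref{l:sep}. The upper limit is handled in the same way.
\end{proof}

\subsection{Proof of Lemma~\ref{l:sep}}\label{ss:sep}

\begin{proof}
By \eqref{e:mtp},
\[
\tfrac12\P(0\in S)\le\E\sum_{x\in S}\one_{\{0\in I_n(x)\}}\,p_n(x,0)\le L\,\E\sup_xp_n(x,0).
\]
We show that the right-hand side tends to zero. Extend the stationary sequence of matrices $(p_{n,n+1})_{n\ge0}$ to all $n\in\Z$, and define
\[
G(n,u):=\lim_{j\to\infty}\sup_xp_{-j,n}(x,u).
\]
The limit is decreasing, because $p_{-j-1,n}(x,u)$ is an average of the numbers $p_{-j,n}(y,u)$. By stationarity it suffices to prove that $G(0,0)=0$ a.s.

Fix $n\ge1$. By \eqref{e:mtp}, the sum $\sum_vp_n(v,u)$ has mean one, so it is a.s.\ finite. Dominated convergence then gives
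\begin{equation}\label{e:G}
G(n,u)\le\sum_vG(0,v)\,p_n(v,u).
\end{equation}
Both sides have mean $\E G(0,0)$, again by \eqref{e:mtp}, so equality holds a.s.

Choose $x_j$ with $p_{-j,n}(x_j,u)\to G(n,u)$. Along a subsequence, $p_{-j,0}(x_j,v)$ converges for every $v$ to some $g(v)\le G(0,v)$. We have $\sum_vg(v)\le1$ and, by dominated convergence, $\sum_vg(v)p_n(v,u)=G(n,u)$. Equality in \eqref{e:G} forces $g(v)=G(0,v)$ whenever $p_n(v,u)>0$. Therefore, a.s.\ for all $n$ and $u$,
\[
\sum_{v:\,p_n(v,u)>0}G(0,v)\le1.
\]
By \eqref{e:conf}, $\sum_{v\in\Z}G(0,v)\le1$. The terms of this sum all have the same mean, which must be zero.
\end{proof}

\subsection{Proof of Lemma~\ref{l:order}}\label{ss:order}

\begin{proof}
Fix $\omega$, and write $P,E$ for the law and expectation of the pair $(X,Y)$. Take $A$ attaining the minimum in \eqref{e:q}, and let $\sigma:=\sigma(X)$ and $\tau:=\tau(Y)$ be as in \eqref{e:stop}. By \eqref{e:doob},
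\begin{equation}\label{e:st}
P(\sigma<\infty)+P(\tau<\infty)\le4q(x,y).
\end{equation}
Call a site $u$ \emph{high} at time $s$ if $h(s,u)>\frac12$, and \emph{low} otherwise. If $\sigma=\tau=\infty$, the walks never meet. They a.s.\ do not jump simultaneously, so they can then change order only if $X$ jumps over $Y$ to a high site or $Y$ jumps over $X$ to a low site. The two cases are symmetric. By the compensation formula, it suffices to show that
\begin{equation}\label{e:J}
\mathcal J:=E\int_0^{\sigma\wedge\tau}\one_{\{X_s<Y_s\}}\sum_{u>Y_s,\ u\text{ high}}\omega_s(X_s,u)\,ds\le Cq(x,y).
\end{equation}

Under (QM), $\mathcal J$ is at most $C_0$ times the expected number of jumps of $Y$ to a high site during $[0,\tau]$. Such a jump can only occur at time $\tau$ itself. So $\mathcal J\le C_0P(\tau<\infty)$, and \eqref{e:st} concludes.

Assume (ET). Let $d_s$ be the distance from $X_s$ to the nearest low site, and $d'_s$ the distance from $Y_s$ to the nearest high site. For the terms in \eqref{e:J} we have $Y_s-X_s\ge d_s+d'_s-1$ and $u-Y_s\ge d_s'$. Thus $u-X_s\ge3(d_s\wedge d_s')-1$, and
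\begin{equation}\label{e:J2}
\mathcal J\le C\,E\int_0^\sigma\rho^{3d_s}\,ds+C\,E\int_0^\tau\rho^{3d'_s}\,ds.
\end{equation}
Put $\ell:=\log(1/\kappa)\ge\log2$, $\gamma:=\kappa/(700\ell)>\rho^3$ and $t_d:=d/(4\ell)$. We claim that, if $v$ is low at time $s$ and $|v-z|=d\ge1$, then
\begin{equation}\label{e:reach}
P^\omega_{s,z}\big(h(s+t_d,X_{s+t_d})\le\tfrac34\big)\ge\gamma^d.
\end{equation}

To prove this, run a walk from $(s,v)$ for time $t_d$. It ends at a site with $h>\frac34$ with probability at most $\frac23$. By the first bound in \eqref{e:ET}, it moves further than $4t_d$ with probability at most $\frac14$. So there is a site $v'$ with $h(s+t_d,v')\le\frac34$ and $n:=|v'-z|\le d(1+1/\ell)$. Considering only paths made of $n$ unit steps, and using $n!\le(d(1+1/\ell))^n$, we get
\[
p_{s,s+t_d}(z,v')\ge e^{-t_d}\frac{(\kappa t_d)^n}{n!}\ge e^{-t_d}\Big(\frac{\kappa}{4\ell+4}\Big)^{d(1+1/\ell)}=\Big(\frac{\kappa}{\ell\,g(\ell)}\Big)^d,
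\]
where $g(\ell):=e^{1+1/(4\ell)}(4+4/\ell)(4\ell+4)^{1/\ell}$. This function is decreasing and $g(\log2)<700$, which proves \eqref{e:reach}.

By \eqref{e:reach} and the Markov property, $\gamma^dP(s<\sigma,\,d_s=d)\le P(s<\sigma\le s+t_d)$. Integrating over $s$ and summing over $d$ yields
\[
E\int_0^\sigma\rho^{3d_s}\,ds\le P(\sigma<\infty)\sum_{d\ge1}t_d\,(\rho^3/\gamma)^d\le C\,P(\sigma<\infty).
\]
The same argument with $1-h$ bounds the second term in \eqref{e:J2} by $CP(\tau<\infty)$. Now \eqref{e:st} gives \eqref{e:J}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:FR}}\label{ss:FR}

Coalescence forces walks with different fates to sort themselves into groups, and sorting requires many changes of order. The next lemma makes the second point precise. It is a variant of Bressan's bound on the cost of one-dimensional rearrangements \cite{Bre}. Our proof uses a singular integral, a tool applied to Bressan's problem in \cite{HSSS}, and the partial fraction identity behind Kerov's transition measure \cite{Ker}.

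Suppose that some paths of the graphical construction are coloured red or blue, and that paths of different colours never meet. A \emph{swap} of a coloured path is a pair $(s,v)$ such that $v$ is occupied by paths of the other colour just before time $s$, and the given path changes its order relative to them at time $s$.

\begin{lemma}\label{l:sort}
Consider $2n-1$ such paths whose starting points alternate in colour, beginning with red. If they occupy at most $M$ sites at time $t$, then their numbers of swaps up to time $t$ add up to at least $\frac n6\log\frac n{4M}$.
\end{lemma}

\begin{proof}
Number the red paths by $i=1,\dots,n$ and the blue ones by $j=1,\dots,n-1$, so that blue $j$ starts between red $j$ and red $j+1$. Call $(i,j)$ \emph{inverted} if the two paths are not in their initial order. At any given time, let
\[
W_i:=\sum_{j:\,(i,j)\text{ inverted}}\frac1{|j+\frac12-i|},\qquad
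W:=\sum_iW_i=\sum_{i,j}\frac{\one_{\{\text{blue $j$ is left of red $i$}\}}-\one_{\{j<i\}}}{j+\frac12-i}.
\]
Initially $W=0$. Each arrow moves the occupants of a single site. When the red paths $I$ at one site change order with the blue paths $J$ at another, the resulting change in $W$ has modulus
\[
\Big|\sum_{i\in I,\,j\in J}\frac1{j+\frac12-i}\Big|\le\pi\sqrt{|I||J|}\le2(|I|+|J|).
\]
The first bound is Hilbert's inequality. It follows from Cauchy--Schwarz, Parseval and the identity $(k+\frac12)^{-1}=\frac1{2\mathrm i}\int_0^{2\pi}e^{\mathrm i(k+1/2)\phi}d\phi$ for $k\in\Z$. Hence the total number of swaps is at least $W/2$, where from now on $W$ is evaluated at time $t$.

Let $I$ be the set of red paths located at a site $u$ at time $t$. We claim that
\begin{equation}\label{e:kraft}
\sum_{i\in I}4^{-W_i}\le2\sqrt{|I|}.
\end{equation}
Put $\delta_j:=\frac14$ if $j\in I$ or $j+1\in I$, and $\delta_j:=0$ otherwise. Put $z_j:=j+\delta_j$ if blue $j$ is left of $u$, and $z_j:=j+1-\delta_j$ otherwise. Comparing leading coefficients in the Lagrange interpolation of $\prod_j(z-z_j)$ at the points $1,\dots,n$ gives
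\begin{equation}\label{e:lagrange}
\sum_{i=1}^n\ \prod_{j<i}\frac{i-z_j}{i-j}\ \prod_{j\ge i}\frac{z_j-i}{j+1-i}=1.
\end{equation}
All the factors are non-negative. Fix $i\in I$, and let $d=d(j):=|j+\frac12-i|+\frac12$ be the denominator of the $j$-th factor.

If $(i,j)$ is inverted, this factor is $1-(1-\delta_j)/d\ge4^{-1/d}$; here we use that $\delta_j=\frac14$ when $d=1$. These factors have product at least $4^{-W_i}$. If $(i,j)$ is not inverted, the factor is $1-\delta_j/d$. At most $2|I|$ of the $\delta_j$ are non-zero, and each value of $d$ occurs at most twice. Since $(1-\frac1{4d})^4\ge1-\frac1d$, the product of these factors is at least
\[
\prod_{d=1}^{|I|}\Big(1-\frac1{4d}\Big)^2\ge\frac9{16}\,|I|^{-1/2}.
\]
So \eqref{e:lagrange} implies \eqref{e:kraft}.

Summing \eqref{e:kraft} over $u$ and using Cauchy--Schwarz gives $\sum_{i=1}^n4^{-W_i}\le2\sqrt{nM}$. By Jensen's inequality, $W\ge n\log(n/(4M))/\log16$. Since $2\log16<6$, the lemma follows.
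\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:FR}]
Suppose that $0<\P_0(A)<1$, and let $h(s,x):=P^\omega_{s,x}(A)$. The process $\sup_xh(s,x)$ is non-decreasing in $s$, stationary in $s$, and unchanged by spatial translations. By (SE) it is a deterministic constant, which equals $1$ by L\'evy's law. Likewise $\inf_xh(s,x)=0$ a.s.

Colour $X^x$ red if $\sigma(X^x)=\infty$ and blue if $\tau(X^x)=\infty$. Paths of different colours never meet. By \eqref{e:doob}, with positive probability both colours occur. By \eqref{e:rec}, there is then an $L$ such that, with positive probability, $X^0$ is red and $X^y$ is blue for some $0<y<L$. Let $t$ be a large integer, and count the translates of this event by multiples of $L$ that occur within $[0,t]$. The count is at most $t$ and has mean of order $t$. So, for some $c>0$,
\begin{equation}\label{e:alt}
\P\big(\text{$[0,t]$ contains $2\lceil ct\rceil$ starting points of alternating colours}\big)\ge c.
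\end{equation}

Set $K:=(2/\vartheta)\log\log t$ and $B:=[-4Rt,4Rt]$. All paths started in $[0,t]$ stay in $B$ up to time $t$, except with exponentially small probability. Call a time $s\le t$ \emph{bad} if $\omega_s(x,x+z)<1/K$ for some $x\in B$ and $1\le|z|\le R$. By \eqref{e:FR} and Markov's inequality, the set of bad times has expected Lebesgue measure at most $Ct^2e^{-(\log t)^2}=o(1)$.

\smallskip\emph{Few sites are occupied at time $t$.} Let $M_j$ be the number of sites occupied at integer time $j$ by the paths started in $[0,t]$. Put $D:=\lfloor\sqrt{\log t}\rfloor$, and let $Q_j$ be the number of pairs $u<v$ of consecutive occupied sites in $B$ with $v-u\le D$.

Take $\omega$ whose bad times have measure at most $\frac12$. Such a pair merges by time $j+1$ if no arrow leaves $v$ during $[j,j+1]$ and the path from $u$ reaches $v$ in this period by unit steps to the right. Given the past, this has probability at least
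\[
\varepsilon_t:=e^{-2}(2K)^{-D}/D!=t^{-o(1)}.
\]
The number of consecutive pairs that merge is at most $M_j-M_{j+1}$. Hence $\varepsilon_t\sum_{j<t}E^\omega Q_j\le t+1$, and $E^\omega\min_{j<t}Q_j\le2/\varepsilon_t$. While the paths stay in $B$, we have $M_t\le M_j\le1+8Rt/D+Q_j$. It follows that $\P(M_t\le9Rt/D)\to1$.

Let $\Sigma_t$ be the total number of swaps up to time $t$ of the coloured paths started in $[0,t]$. By \eqref{e:alt} and Lemma~\ref{l:sort}, for large $t$,
\begin{equation}\label{e:many}
\E\,\Sigma_t\ge c\,t\log\log t.
\end{equation}

\smallskip\emph{Swaps are rare.} Fix $x\in[0,t]$ and write $\sigma:=\sigma(X^x)$. Let $\chi_s$ be the indicator that $s<\sigma$ and that some $v$ with $|v-X^x_s|\le R$ has $h(s,v)\le\frac14$. If $X^x$ is red, each of its swaps requires such a site, and is caused by an arrow starting within distance $R$ of the path. One arrow causes at most $R$ of its swaps. By the compensation formula, the expected number of swaps of $X^x$ on the event that it is red is at most $R(2R+1)\,\E\int_0^t\chi_s\,ds$.

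If $\chi_s=1$, $X^x_s\in B$ and $s$ is not bad, then the path jumps onto such a site $v$ at rate at least $1/K$, and this jump forces $\sigma=s$. Applying this for $s>\sqrt K$, we obtain
\[
\E\int_0^t\chi_s\,ds\le\sqrt K+K\,\P_0\big(\sqrt K<\sigma(X)<\infty\big)+o(1)=o(K),
\]
uniformly in $x$. Blue paths are treated in the same way. Hence $\E\,\Sigma_t=o(t\log\log t)$, contradicting \eqref{e:many}.
\end{proof}

\section{Proof of Theorem~\ref{t:counter}}\label{s:counter}

The walk will be carried by moving potential wells: red wells travel to the right and blue wells to the left. There are wells of all sizes, and each hands the walk over to a larger one of the same colour. Guiding a walk along ever wider channels is the method of \cite{BZZ,Heil}, which build on \cite{ZM}. The additional difficulty here is that the channels of the two colours have to cross.

\subsection{Wells and crossings}

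In case (a), fix $\beta\in(1,1/\alpha)$ and put $\kappa:=\frac1{100}$ and $\mu:=1$. In case (b), fix $\eta\in(0,1)$ and $\nu,\mu$ with
\[
(3+\eta)\log(1/\rho)<\nu<\mu<\log(1/(2\kappa)).
\]
A site \emph{pushes right} if the step $+1$ has rate $\frac12$ and the step $-1$ has rate $\kappa$. In case (a), the steps $\pm2$ also have rate $\kappa$. There are no other jumps. Pushing left is the mirror image. A \emph{well} with centre $z\in\R$ and radius $w$ consists of the sites $x$ with $|x-z|<w$; those with $x\le z$ push right and the others push left.

\begin{lemma}\label{l:well}
There are $v\in(0,1)$ and $C<\infty$ with the following property. Let $a\le b$ be $2v$-Lipschitz functions on $[s_0,s_1]$, except that $b$ may make one upward jump, and let $r>0$ be $v$-Lipschitz. Suppose that at all times the sites in $(a-r,a)$ push right, those in $(b,b+r)$ push left, and those in $[a,b]$ push in one direction or the other. If the walk starts at time $s_0$ at distance $d$ from $[a(s_0),b(s_0)]$, then the probability that $\dist(X_s,[a(s),b(s)])\ge r(s)$ for some $s\in[s_0,s_1]$ is at most
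\[
e^{-\mu(r(s_0)-d)}+C\int_{s_0}^{s_1}e^{-\mu r(s)}\,ds.
\]
\end{lemma}

\begin{proof}
Let $Z_s:=\exp\{\mu(\dist(X_s,[a(s),b(s)])-r(s))\}$, stopped when it is first at least $1$. When the distance is at least $1$, the jumps of the walk give $Z$ a drift of at most $-\gamma Z_s$. Here $\gamma=\frac12(1-e^{-\mu})-\kappa(e^\mu-1)$ in case (b), and a further $\kappa(e^{2\mu}-1)$ is subtracted in case (a). In both cases $\gamma>0$.

The motion of $a,b,r$ adds a drift of at most $3\mu vZ_s$, and the jump of $b$ cannot increase $Z$. Take $v:=\gamma/(3\mu)$. Then the total drift is non-positive unless the distance is less than $1$, in which case it is at most $Ce^{-\mu r(s)}$. Optional stopping concludes.
\end{proof}

From now on $k\ge k_0$, where $k_0$ is a large constant, and $m=m_k:=\lceil(\log k)^2\rceil$. Note that $\sum_ke^{-cm_k}<\infty$ for every $c>0$. The rates provided by the next lemma will be called a \emph{crossing} of level $k$.

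\begin{lemma}\label{l:cross}
There are a summable sequence $(\delta_k)$ and, for each $k$, rates for the sites in $(-3m,3m)$ during a time interval of length $D_k\in[1,e^{\mu m}]$, such that each of the following has probability at least $1-\delta_k$:
\begin{enumerate}
\item[(i)] a walk started within $m/2$ of $-2m$ stays in $(-3m,3m)$ and ends within $m/4$ of $2m$;
\item[(ii)] a walk started within $m/2$ of $0$ stays in $(-3m,3m)$ and ends within $m/4$ of $0$.
\end{enumerate}
In case (a), the only steps are $\pm1,\pm2$, each has rate at least $k^{-\beta}$, and the total rate is at most $1$. In case (b), the rates satisfy \eqref{e:ET} with $C_0=1/\rho$.
\end{lemma}

\begin{proof}
\emph{Case (a).} Let $D_k:=32m$. All steps $\pm1,\pm2$ have rate $k^{-\beta}$, apart from the following preferred ones, which have rate $\frac12$. During the first half of the time interval, the sites with $0<|x+2m|<m$ prefer a unit step towards $-2m$, and those with $0<|x|<m$ prefer a unit step towards $0$. During the second half, the preferred steps are those of the chain
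\[
-2m,\ -2m+1,\ \dots,\ -1,\ 1,\ \dots,\ 2m,
\]
which skips $0$. A non-preferred step occurs with probability at most $4k^{-\beta}D_k$. Each half requires at most $4m$ preferred steps, and a Poisson variable of mean $8m$ is below $4m$ with probability at most $e^{-cm}$. So $\delta_k:=128\,m_kk^{-\beta}+2e^{-cm_k}$ works.

\smallskip\emph{Case (b).} Let $D_k:=e^{\nu m}$. Place fixed wells of radius $m$ at $-2m$, $0$ and $2m$, and let the sites $\pm m$ push right. From the site $-2m$, add a jump to the right of length $L:=3m+\lceil\eta m\rceil$ and rate $\rho^L$. Since $\kappa<\frac12$, the bounds \eqref{e:ET} hold for large $k$.

Lemma~\ref{l:well}, with $a=b=0$ and $r(s):=\min\{m,\,m/4+v(D_k-s)\}$, gives (ii) with failure probability at most $Ce^{-cm}$, because $\nu<\mu$. Coupling with a walk whose long jump is suppressed gives the same bound for the probability that the walk in (i) leaves its well by unit steps before making the long jump.

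Away from $-2m$, its distance to $-2m$ has drift $-(\frac12-\kappa)$ inside that well. So, from any site of the well, it reaches $-2m$ or leaves the well within time $Cm$ with probability at least $\frac12$. From $-2m$, it makes the long jump within unit time with probability at least $\rho^L/e$. The probability that it remains in the well until time $D_k/2$ is therefore at most $\exp(-c\rho^LD_k/m)\le e^{-m}$, by the choice of $\nu$. The long jump lands within $(1-\eta)m$ of $2m$. One more application of Lemma~\ref{l:well}, with $a=b=2m$ and the same $r$, gives (i) with $\delta_k:=Ce^{-cm_k}$.
\end{proof}

\subsection{The environment}

Put
\[
w_k:=2^k,\qquad N_k:=4^k,\qquad T_k:=e^{\mu w_k/4},
\]
and let $T'_k\in[T_k,T_k+1]$ be chosen below. We drop the index $k$ while describing a single level. Its \emph{nodes} are the points of the lattice in space-time $\Z\times\R$ generated by $(N,T)$ and $(-N-1,T')$. To the node $(0,0)$ we attach three objects:
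\begin{itemize}
\item a crossing on $(-3m,3m)\times[-D,0)$;
\item a \emph{red well} during $[0,T-D)$, with radius $w(s):=\min\{w,\ m+vs,\ m+v(T-D-s)\}$ and centre $\min\{2m+2vs,\ N-2w(s)\}$;
\item a \emph{blue well} during $[0,T'-D)$, with radius given by the same formula with $T'$ in place of $T$, and centre $\max\{-2vs,\ -N-1\}$.
\end{itemize}
We attach translated copies to all other nodes, and call the result the \emph{pattern} of level $k$. The red well connects the end of passage (i) of one crossing to the start of passage (i) at the node $(N,T)$. The blue well does the same for passage (ii) and the node $(-N-1,T')$.

These objects are disjoint when $k_0$ is large. The two wells leaving $(0,0)$ are separated by the site $m$. The two wells arriving at $(N,T)$ are separated by the point $N-w(s)$. Any other two objects present at the same time are at distance at least $N/2$.

The lattice of nodes is the kernel of the homomorphism
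\[
\varphi_k(x,t):=\frac{(T_k+T_k')x+t}{\Pi_k}\ \bmod 1,\qquad \Pi_k:=(N_k+1)T_k+N_kT_k',
\]
and has density $1/\Pi_k$. Take independent uniform variables $U_k$ in $\R/\Z$, and translate the pattern of level $k$ so that its nodes become $\{\varphi_k=U_k\}$. Give each point $(x,t)$ the rates of the pattern of highest level that covers it. If there is no such highest level, let it push right. This defines $\omega$.

Space-time translations act on $(U_k)_k$ by rotations, so $\omega$ is stationary. Both $(T_k+T_k')/\Pi_k$ and $1/\Pi_k$ are strictly monotone in $T_k'$. Choosing the $T_k'$ successively outside countable sets, we make each of these two sequences rationally independent together with $1$. Then $\omega$ is ergodic in space and in time separately.

In case (b), \eqref{e:ET} holds by construction. In case (a), the inverse rates at $(0,0)$ are at most $100$, unless they come from a crossing of some level $k$. They are then at most $k^\beta$, and this has probability at most $6m_kD_k/\Pi_k\le1/T_k$. Since $\alpha\beta<1$,
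\[
\E\exp\exp\big(\omega_0(0,z)^{-\alpha}\big)\le C+\sum_k\exp\big(e^{k^{\alpha\beta}}-2^{k-2}\big)<\infty.
\]

\subsection{Transience in both directions}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
We first record two properties that a.s.\ hold for all large $k$.

\smallskip\noindent(G1) \emph{No node of level $k$ lies in $[-20N_k,20N_k]\times[-20T_{k-1},20T_{k-1}]$.}

\smallskip\noindent This fails with probability at most $CT_{k-1}/T_k$, which is summable. A well of level $k$ moves or changes radius only within time $CN_k\le T_{k-1}$ of its two nodes. So, under (G1), the pattern does not change with time in $[-10N_k,10N_k]\times[0,10T_{k-1}]$. There it consists of \emph{walls} at positions $y$ spaced $2N_k+1$ apart, where the wall at $y$ is a red well on $(y-3w_k,y-w_k)$ next to a blue well on $(y-w_k,y+w_k)$. Let $\mathcal Y_k$ be the set of these positions in $[-10N_k,10N_k]$, with $\mathcal Y_k:=\emptyset$ if (G1) fails.

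\smallskip\noindent(G2) \emph{At time $0$, the pattern of level $k$ is at distance more than $10w_k$ from $0$ and from all points $y+iN_j$ and $y-i(N_j+1)$ with $k_0\le j<k$, $y\in\mathcal Y_j$ and $0\le i\le10$.}

\smallskip\noindent There are at most $Ck$ such points, and they are independent of $U_k$. At any time, the $10w_k$-neighbourhood of the pattern has spatial density at most $Cw_k/N_k$. So (G2) fails with probability at most $Ck2^{-k}$. By the Borel--Cantelli lemma, we may fix $\omega$ and consider only levels beyond which (G1) and (G2) always hold.

Let $y_k$ be the smallest positive element of $\bigcup_{j\ge k}\mathcal Y_j$, and call $k$ a \emph{record} if $y_k\in\mathcal Y_k$. By (G2) the sets $\mathcal Y_j$ are disjoint. There are infinitely many records, and consecutive records $k<l$ satisfy
\[
y_k<y_l=y_{k+1}\le2N_{k+1}+1\le9N_k.
\]

\smallskip\noindent\emph{Claim.} Let $k<l$ be consecutive records. Suppose that the walk is within $w_k/4$ of $y_k-2w_k$ at a given time at most $10T_{k-1}$. Then, with probability at least $1-C(\delta_k+e^{-\mu m_k/4})$, it is within $w_l/4$ of $y_l-2w_l$ at a later time at most $10T_k$, determined by $\omega$, and it stays to the right of $y_k-3w_k$ until then.

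\smallskip To prove this, we first check that no wall of level $j>k$ meets $[0,y_l]$, other than the wall at $y_l$. A wall at $y\le0$ is excluded by (G2) for level $j$ and the point $0$. The remaining walls have $y>y_l$. They are excluded by their spacing if $j=l$, by (G2) for level $j$ and the point $y_l$ if $j>l$, and by (G2) for level $l$ and the point $y$ if $j<l$. Put $z:=y_l-3w_l$. It follows that, during $[0,10T_k]$, the pattern of level $k$ is not overwritten on $[0,z]$, and $(z,z+2w_l)$ is occupied by a fixed red well of level $l$.

The walk begins in a red well of level $k$, which lies in $[0,z]$ by (G2). The chain of red wells continuing it passes through nodes at the positions $y_k+iN_k$, $i\ge0$, the first of them by time $T_k$. By (G2), there is an $i\le8$ such that
\[
y_k+iN_k+9w_l\le z\le y_k+(i+1)N_k-9w_l.
\]
Up to the node at $y_k+iN_k$, apply Lemma~\ref{l:cross}(i) at each crossing. Along each well, apply Lemma~\ref{l:well} with $a=b$ equal to its centre and $r$ equal to half its radius. The walk starts each well within a quarter of the radius from the centre, so the failure probability for one well is at most
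\begin{equation}\label{e:edge}
e^{-\mu m_k/4}+C\big(T_ke^{-\mu w_k/2}+e^{-\mu m_k/2}\big)\le Ce^{-\mu m_k/4}.
\end{equation}
On success it ends within $m_k/2$ of the centre, as the next crossing requires.

The red well leaving the node at $y_k+iN_k$ has radius $w_k$ and speed $2v$ while its centre is in $[z-w_k,z+w_k]$. For this last stretch, let $a$ follow that centre up to $z+w_k$ and then continue at speed $2v$ to $z+w_l=y_l-2w_l$. Let $b=a$ until $a=z-w_k/2$, and $b=z+w_l$ afterwards. Let $r$ be half the radius of the well until it reaches $w_k/2$, and constant from then on.

The hypotheses of Lemma~\ref{l:well} hold. Indeed, the sites of $(a-r,b+r)$ up to $z$ lie in the well of level $k$, and those beyond $z$ lie in the well of level $l$, whose left half pushes right. The failure probability is again bounded as in \eqref{e:edge}. On success the walk ends within $w_k/2\le w_l/4$ of $y_l-2w_l$, by time $9T_k+CN_k\le10T_k$. At most nine crossings and ten wells were used, so the claim is proved.

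\smallskip Since $10T_k\le10T_{l-1}$, the claim can be iterated along the records. Choose a record $k$ so large that the failure probabilities from $k$ onwards have sum less than $1$. The nearest-neighbour rates are positive, so $P^\omega_0(X_1=y_k-2w_k)>0$. Also $y_l-3w_l\to\infty$ along the records, by (G2). Hence $P^\omega_0(X_t\to+\infty)>0$.

For the other direction, use the largest negative element of $\bigcup_{j\ge k}\mathcal Y_j$, the blue wells, the nodes at $y-i(N_k+1)$ and Lemma~\ref{l:cross}(ii). A walk that approaches a wall from the right meets its blue well first, so the same argument gives $P^\omega_0(X_t\to-\infty)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} J.~Allasia, Law of large numbers for a finite-range random walk in a dynamic random environment with nonuniform mixing, arXiv:2304.03143.

\bibitem{BHT} O.~Blondel, M.~R.~Hil\'ario and A.~Teixeira, Random walks on dynamical random environments with nonuniform mixing, \emph{Ann. Probab.} 48 (2020), 2014--2051.

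\bibitem{BG} E.~Bolthausen and I.~Goldsheid, Recurrence and transience of random walks in random environments on a strip, \emph{Comm. Math. Phys.} 214 (2000), 429--447.

\bibitem{BZZ} M.~Bramson, O.~Zeitouni and M.~P.~W.~Zerner, Shortest spanning trees and a counterexample for random walks in random environments, \emph{Ann. Probab.} 34 (2006), 821--856.

\bibitem{Bre} A.~Bressan, A lemma and a conjecture on the cost of rearrangements, \emph{Rend. Sem. Mat. Univ. Padova} 110 (2003), 97--102.

\bibitem{CK} J.~Chaika and A.~Krishnan, Stationary coalescing walks on the lattice, arXiv:1612.00434.

\bibitem{HSSS} M.~Had\v{z}i\'c, A.~Seeger, C.~K.~Smart and B.~Street, Singular integrals and a problem on mixing flows, arXiv:1612.03431.

\bibitem{Heil} H.~Heil, A stationary, mixing and perturbative counterexample to the 0-1-law for random walk in random environment in two dimensions, arXiv:1203.3121.

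\bibitem{JR} C.~Janjigian and F.~Rassoul-Agha, Busemann functions and Gibbs measures in directed polymer models on $\Z^2$, \emph{Ann. Probab.} 48 (2020), 778--816; arXiv:1810.03580.

\bibitem{Ker} S.~V.~Kerov, Transition probabilities for continual Young diagrams and the Markov moment problem, \emph{Funct. Anal. Appl.} 27 (1993), 104--117.

\bibitem{Key} E.~S.~Key, Recurrence and transience criteria for random walk in a random environment, \emph{Ann. Probab.} 12 (1984), 529--560.

\bibitem{OAI} OpenAI, A directional zero--one law under strict ellipticity, preprint (2026), github.com/openai/math.

\bibitem{OS} T.~Orenshtein and R.~S.~dos Santos, Zero-one law for directional transience of one-dimensional random walks in dynamic random environments, \emph{Electron. Commun. Probab.} 21 (2016), 1--11; arXiv:1507.03617.

\bibitem{Slo} D.~J.~Slonim, Directional transience of random walks in random environments with bounded jumps, arXiv:2108.11424.

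\bibitem{ZM} M.~P.~W.~Zerner and F.~Merkl, A zero-one law for planar random walks in random environment, \emph{Ann. Probab.} 29 (2001), 1716--1732.

\end{thebibliography}

\end{document}
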